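# Raman spectroscopy on ovalized and collapsed carbon nanotubes: sharp bounds for the radial breathing mode

Claude

*Autonomous unpublished manuscript*

**Abstract**

The disappearance of the radial breathing mode of carbon nanotubes under pressure is often explained by the loss of this vibration once the tubes turn oval. This paper shows that no such loss occurs in thin-wall elasticity theory. Every cross section supports a breathing mode. At fixed electron–phonon coupling, its Raman intensity is at least min(1, 4m/π²) times that of the circular tube, where m is the order of the rotational symmetry. The constant is the best possible for every m, and it equals 81% for ovals and peanuts. Bounds are also derived for nonuniform van-der-Waals contacts and for bundles. For a free tube, the response of the radial and tangential bands at the onset of ovalization is obtained in closed form.

## 1 Introduction

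Single-wall carbon nanotubes (SWNTs) are hard to stretch but easy to bend. Pressures of a few GPa therefore change the shape of their cross section while hardly affecting its perimeter. Most of the evidence for these changes comes from Raman scattering. In bundles of tubes about 1.4 nm in diameter, the radial breathing mode (R band) fades near 2 GPa, and in some samples the pressure slope of the tangential modes (T band) drops [1, 2].

Loa's review [3] attributed the abrupt intensity loss to ovalization, on the grounds that the radial vibration then ceases to be an eigenmode. The fading of the R band has since been used to locate radial collapse [4, 5], although Merlen *et al.* [6] argued that it reflects a loss of optical resonance. Atomistic calculations for selected tubes found that the radial mode changes character or spreads over many vibrations [7–9]. To my knowledge, no result so far states how much intensity a change of shape can remove.

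Here this question is answered for all cross sections at once, within thin-wall elasticity theory. Section 2 defines the model. The intensity bound is stated and proved in section 3.1, and section 3.2 treats bundles and bending stiffness. Section 3.3 deals with the T band, and section 3.4 returns to the 2-GPa anomaly. Open questions are collected in section 4.

## 2 Background

### 2.1 Thin-Wall Model

Consider a tube of perimeter $2\pi R$, with areal density $\rho$, in-plane stiffness $C=C_{11}$, and bending stiffness $D$. Lengths are measured in units of $R$. Frequencies $\Omega$ are measured in units of the breathing frequency of the free circular tube, $\omega_0=\sqrt{C/\rho}/R$, which corresponds to about 227 cm⁻¹ nm divided by the diameter [10, 11]. We write $\lambda=\Omega^2$.

The cross section is any smooth simple closed curve. It has arc length $s\in[0,2\pi]$, tangent $\mathbf t=(\cos\theta,\sin\theta)$, outward normal $\mathbf n$, and curvature $\kappa=\theta'$. Brackets $\langle\cdot\rangle$ denote averages over $s$. A displacement $\mathbf u=u_t\mathbf t+u_n\mathbf n$ that is uniform along the axis produces the hoop strain

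$$e=\mathbf t\cdot\mathbf u'=u_t'+\kappa u_n. \tag{1}$$

The kinetic energy is $\frac12\langle|\dot{\mathbf u}|^2\rangle$ and the potential energy is

$$\tfrac12\langle e^2+k\,u_n^2\rangle,\qquad 0\le k(s)\le g<1. \tag{2}$$

The smooth function $k$ represents van-der-Waals (vdW) contacts. It generalizes the uniform spring of Ref. [11].

Bending and static stresses add terms of relative order $\epsilon=D/(CR^2)$, because the pressures that deform the tube are of order $D/R^3$. For a (10,10) tube, $D\approx1.4$ eV and $C\approx350$ N/m give $\epsilon\approx1.4\times10^{-3}$. These terms are omitted until section 3.2.

The size of $g$ can be estimated from the $B_{1g}$ mode of graphite, which lies at 127 cm⁻¹ and stiffens by 15% per GPa [12]. Two walls in contact then vibrate at about $127/\sqrt2\approx90$ cm⁻¹. For a (10,10) tube, this suggests $g\approx0.3$ at ambient pressure and $g\approx0.5$ at 2 GPa.

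### 2.2 Raman Intensity

Scattering is dominated by light polarized along the tube axis. We assume that each wall element changes the axial polarizability by $\gamma e\,ds$. The coefficient $\gamma$ contains the electron–phonon coupling and the resonance enhancement.

After removal of $|\gamma|^2$ and the thermal factor $n(\omega)+1$, the integrated Stokes intensity of a mode is

$$I=\frac{\langle e\rangle^2}{\Omega\,\langle|\mathbf u|^2\rangle}. \tag{3}$$

The free circular tube has $\mathbf u=\mathbf n$ and $e=\Omega=I=1$. Thus $I$ is the vibrational factor in the intensity, relative to that tube. It is the quantity that would have to vanish if the mode were lost.

### 2.3 The Ovals Inequality

For every smooth closed curve of length $2\pi$ and every periodic function $e$,

$$Q[e]\equiv\langle e'^2+\kappa^2e^2\rangle\ge\langle e^2\rangle. \tag{4}$$

This inequality was conjectured by Benguria and Loss [13] and proved in a recent preprint by Suragan (Theorem 1.1 of Ref. [14]). His theorem is needed below only for cross sections without rotational symmetry.

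For $m$-fold symmetry with $m\ge2$, Eq. (4) follows from the known substitution $X=e\exp(i\theta)$ [13]. The ground state of $-d^2/ds^2+\kappa^2$ is positive and nondegenerate, so it suffices to consider $e$ of period $2\pi/m$. Then

$$X(s+2\pi/m)=\exp(2\pi i/m)\,X(s),$$

and $X$ has Fourier components $X_n$ only for $n\equiv1 \pmod m$. In particular $X_0=0$, so that

$$Q[e]=\sum n^2|X_n|^2\ge\sum|X_n|^2=\langle e^2\rangle.$$

For $m\ge3$, every allowed $n\ne1$ has $|n|\ge2$. If also $e>0$, then $|X_1|\le\langle e\rangle$, and therefore

$$Q[e]\ge4\langle e^2\rangle-3\langle e\rangle^2. \tag{5}$$

## 3 Lattice Dynamics of Deformed SWNTs

### 3.1 Radial Breathing Mode

**Basic Results.** Let the cross section and the contacts $k(s)$ be invariant under rotation by $2\pi/m$, where $m=1$ means that no symmetry is assumed. The lowest mode with $\lambda>g$ is nondegenerate and has $\Omega\ge1$. Its hoop strain has the same sign all around the tube. We call it the breathing mode, and the main result is that its intensity obeys

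$$\boxed{\;I\ge\frac{c_m}{1+g},\qquad c_m=\min\left(1,\frac{4m}{\pi^2}\right).\;} \tag{6}$$

Neither convexity nor a small deformation is required. For $g=0$, none of the constants $c_m$ can be increased (Table 1).

*Table 1. Sharp lower bounds on the intensity for g = 0.*

| Symmetry | Examples | $c_m$ | Limiting shape |
|---|---|---|---|
| $m\ge3$ | hexagonal faceting | 1 | circle |
| $m=2$ | oval, racetrack, peanut | $8/\pi^2\approx0.811$ | flattened tube |
| $m=1$ | arbitrary shape | $4/\pi^2\approx0.405$ | scalene triangle |

Equation (6) also bounds the intensity ratio to a circular tube with contacts. For such a tube $\langle e\rangle=\langle u_n\rangle$, so that $I\le1/\Omega\le1$.

The result is also stable against variations of the coupling. Since $e$ has no nodes, a local coupling $\gamma(s)\ge r\gamma>0$ reduces the bound by at most the factor $r^2$.

**Elasticity Theory.** The equations of motion that follow from Eq. (2) are

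$$\lambda u_t=-e',\qquad(\lambda-k)\,u_n=\kappa e. \tag{7}$$

For $\lambda>g$, inserting them into Eq. (1) gives the equivalent scalar problem

$$-e''+\eta\,\kappa^2e=\lambda e,\qquad\eta=\frac{\lambda}{\lambda-k}\ge1. \tag{8}$$

For $k=0$ the operator is that of Eq. (4). Burchard and Thomas [15] met it in the equation for the tension of an inextensible loop. The trapping of extensional waves by nonuniform curvature was studied in Ref. [16].

Let $\mathcal E(\lambda)$ be the lowest eigenvalue of the operator on the left of Eq. (8). It is continuous and nonincreasing in $\lambda$, and it is at least 1 by Eq. (4). The equation $\mathcal E(\lambda)=\lambda$ therefore has exactly one root, and this root is at least 1.

Any mode with $\tilde\lambda>g$ has $e\not\equiv0$ by Eq. (7). Hence $\tilde\lambda\ge\mathcal E(\tilde\lambda)$, so it cannot lie below the root. The root is thus the breathing mode. Its strain is the ground state of a Schrödinger operator, which is nondegenerate, positive, and of period $2\pi/m$. Equation (8) then implies

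$$e''+\Omega^2e\ge0. \tag{9}$$

**Intertubule Interaction.** We next bound the denominator of Eq. (3). Normalize $\langle e^2\rangle=1$ and put

$$w=\langle e\rangle^2,\qquad y=\langle(\eta-1)\kappa^2e^2\rangle\ge0.$$

Multiplying Eq. (8) by $e$ and averaging gives

$$\lambda=\langle e'^2+\eta\kappa^2e^2\rangle=Q[e]+y\ge1+y.$$

Since $\eta-1=k\eta/\lambda$, we also have $y\le(g/\lambda)\langle\eta\kappa^2e^2\rangle\le g$. From Eq. (7) and $\eta\le\lambda/(\lambda-g)$,

$$\lambda\langle|\mathbf u|^2\rangle=1+\frac{\langle\eta(\eta-1)\kappa^2e^2\rangle}{\lambda}\le1+\frac{y}{1+y-g}\le1+g.$$

The last step is equivalent to $y(1-g)\le g(1-g)$. It follows that

$$I\ge\frac{\Omega w}{1+g}, \tag{10}$$

with equality for $g=0$. It remains to show that $\Omega w\ge c_m$.

**Strain Distribution.** The strain can concentrate in a small part of the wall only if the frequency rises. The precise statement is as follows. If a smooth function $e>0$ has period $\ell=2\pi/m$ and satisfies $e''+q^2e\ge0$ for some $q\ge m/2$, then

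$$\frac{\langle e\rangle^2}{\langle e^2\rangle}\ge\frac{4m}{\pi^2q}. \tag{11}$$

This is a periodic counterpart of the Payne–Rayner inequality for fixed membranes [17]. The proof adapts the rearrangement method of Chiti [18].

Fejér averaging preserves the hypotheses and converges uniformly, and constant functions satisfy Eq. (11). We may therefore take $e$ to be a nonconstant trigonometric polynomial.

Let $h(\tau)$ be the length of the set $\{e>\tau\}$ within one period. Its inverse $e^*(\xi)$, defined for $0\le\xi\le\ell$, is continuous and decreasing, and smooth except at finitely many points. It has the same distribution of values as $e$. Define

$$U(\xi)=\int_0^\xi e^*\,d\xi,\qquad J=U(\ell)=\int_0^\ell e\,ds.$$

A noncritical value $\tau$ of $e$ is taken at two or more points $s_i$ per period. At these points,

$$\sum_i|e'(s_i)|=-\int_{e>\tau}e''\,ds\le q^2U(h(\tau)).$$

The Cauchy–Schwarz inequality gives

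$$-h'(\tau)=\sum_i\frac1{|e'(s_i)|}\ge\frac4{q^2U(h(\tau))}.$$

Since $U''=1/h'$, this says that $U''+q^2U/4\ge0$.

Put $z=\sin(q\xi/2)$ on $[0,\pi/q]$. This interval lies within $[0,\ell]$ because $q\ge m/2$. The Wronskian $U'z-Uz'$ vanishes at $\xi=0$ and has the derivative $(U''+q^2U/4)z\ge0$. Hence $U/z$ is nondecreasing, and $U\le U(\pi/q)\,z\le Jz$.

Let $U_0$ equal $Jz$ up to $\xi=\pi/q$ and $J$ beyond. Then $U\le U_0$ on $[0,\ell]$, with equality at both ends. Integration by parts yields

$$\int_0^\ell e^*(U'-U_0')\,d\xi=-\int_0^\ell e^{*\prime}\,(U-U_0)\,d\xi\le0.$$

Thus $\int e^{*2}\le\int e^*U_0'$. A second use of Cauchy–Schwarz gives

$$\int_0^\ell e^2\,ds\le\int_0^\ell U_0'^2\,d\xi=\frac{\pi q}{8}J^2,$$

which is Eq. (11).

**Intensity Bound.** By Eq. (9), we may apply Eq. (11) with $q=\max(\Omega,m/2)$. There are three cases.

1. If $\Omega\ge m/2$, then $\Omega w\ge4m/\pi^2\ge c_m$. This case always holds for $m=1$ and $m=2$.
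2. If $\pi^2/8\le\Omega<m/2$, then $w\ge8/\pi^2$, and so $\Omega w\ge1$.
3. If $m\ge3$ and $1\le\Omega<\pi^2/8$, then Eq. (5) and $Q[e]\le\Omega^2$ give $w\ge(4-\Omega^2)/3$. Hence
$$\Omega w-1\ge\tfrac13(\Omega-1)(3-\Omega-\Omega^2)\ge0,$$
because $\Omega<5/4$.

Together with Eq. (10), this proves Eq. (6).

**Limiting Shapes.** Let $g=0$. For $m\ge3$, the circle attains the bound.

For $m=2$, take the convex ovals of Benguria and Loss [13], defined by

$$\mathbf t=\mathbf X/|\mathbf X|,\qquad\mathbf X=(\cos s,\;b\sin s),\qquad0<b\le1.$$

Their curvature is $\kappa=b/|\mathbf X|^2$. The displacement $\mathbf u=(\sin s,-b\cos s)$ has the strain $e=|\mathbf X|>0$. It solves Eq. (7), which here reads $\lambda\mathbf u=-(e\mathbf t)'$, with $\lambda=1$. It is therefore the breathing mode.

Its intensity and the fraction $F_n$ of its kinetic energy in normal motion are

$$I=\frac{8}{\pi^2(1+b^2)}\left[\int_0^{\pi/2}\!\sqrt{\cos^2s+b^2\sin^2s}\;ds\right]^2,\qquad F_n=\frac{2b}{1+b^2}. \tag{12}$$

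Here we used $\langle u_n^2\rangle=b\langle\kappa\rangle=b$. As $b\to0$, the tube flattens and $I\to8/\pi^2$ (Table 2). The vibration then becomes the width-breathing mode known from graphene ribbons [19].

*Table 2. Values of Eq. (12). The frequency equals ω₀ throughout. The axis ratio is arccos(b)/[b arcosh(1/b)].*

| $b$ | Axis ratio | $F_n$ | $I$ |
|---|---|---|---|
| 1 | 1 | 1 | 1 |
| 0.5 | 1.59 | 0.80 | 0.95 |
| 0.1 | 4.91 | 0.20 | 0.83 |
| → 0 | ∞ | 0 | 0.81 |

For $m=1$, take a scalene triangle with longest side $l$, and round its corners over a length $\delta\to0$. A half sine wave on the longest side, used as a trial function, shows that $\limsup\Omega\le\pi/l$. The normalized strains therefore have bounded $\langle e'^2\rangle$, and a subsequence converges uniformly.

At each corner, $\int\kappa^2ds$ grows at least as $1/\delta$, so the limit vanishes there. The only nonnegative normalized function with these zeros and $\langle e'^2\rangle\le(\pi/l)^2$ is the half sine wave itself. Thus $\Omega\to\pi/l$, $w\to4l/\pi^3$, and $I\to4/\pi^2$.

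### 3.2 Bundles and Bending Stiffness

**Coupled Tubes.** In a bundle the neighboring walls move as well. Consider finitely many tubes of equal perimeter and coupling $\gamma$, but of arbitrary shapes, and let $\langle\cdot\rangle$ run over all walls. Replace the springs by any symmetric force-constant operator $V$ with $0\le V\le g<1$. It may be nonlocal and may include tangential forces.

For every $\Lambda>1$, the intensities per tube satisfy

$$\sum_{1\le\lambda_j\le\Lambda}I_j\ \ge\ (1-g)\left[1-\frac{\langle\kappa^2\rangle-1+g}{\Lambda-1}\right]. \tag{13}$$

In particular, the modes at or above $\omega_0$ carry a total intensity of at least $1-g$. For $g=0$, no shape scatters less in total than the circle.

To prove this, write $e=B\mathbf u$, so that $B^\dagger\psi=-(\psi\mathbf t)'$ and $BB^\dagger=-d^2/ds^2+\kappa^2$. The dynamical matrix is $K=B^\dagger B+V$. By Eq. (4), $B^\dagger B$ has no spectrum in $(0,1)$, and hence $K$ has none in $(g,1)$.

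Put $\mathbf f=B^\dagger1=\kappa\mathbf n$. A normalized mode has $I_j=S_j/\Omega_j$ with $S_j=\langle\mathbf f\cdot\mathbf u_j\rangle^2$, and $\sum_jS_j=\langle\kappa^2\rangle$. Sums include any continuous spectrum.

Fix $\zeta\in(g,1)$ and raise $V$ linearly to $g$. The gap stays open, and the resolvent $G=(K-\zeta)^{-1}$ has the derivative $-G(g-V)G\le0$ along this path. Let $\nu_i$ and $\psi_i$ be the eigenvalues and normalized eigenfunctions of $BB^\dagger$. Comparing $\langle\mathbf f\cdot G\mathbf f\rangle$ at the two ends of the path gives

$$\sum_j\frac{S_j}{\lambda_j-\zeta}\ge\sum_i\frac{\nu_i\langle\psi_i\rangle^2}{\nu_i+g-\zeta}\ge\sum_i\langle\psi_i\rangle^2=1.$$

Terms with $\lambda_j\le g$ are nonpositive and may be dropped. Letting $\zeta\to g$, we find that the numbers $\beta_j=S_j/(\lambda_j-g)$ of the remaining modes sum to at least 1. Therefore

$$(\Lambda-1)\sum_{1\le\lambda_j\le\Lambda}\beta_j\ge\sum_{\lambda_j\ge1}\beta_j(\Lambda-\lambda_j)\ge\Lambda-g-\langle\kappa^2\rangle.$$

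Finally, $I_j=\beta_j(\lambda_j-g)/\sqrt{\lambda_j}\ge(1-g)\beta_j$, which gives Eq. (13).

**Bending Stiffness.** At finite $\epsilon$, the breathing mode can mix with flexural modes and split. Two breathing-like lines have indeed been calculated for bundles [20]. The summed intensity near the original line can still be bounded.

Return to a single tube, and let $\epsilon W$ contain the bending and static-stress terms of the dynamical matrix. Let $\mathbf u$ be the normalized mode of section 3.1, and set $\sigma=\epsilon\langle|W\mathbf u|^2\rangle^{1/2}$. This is finite because $\mathbf u$ is smooth.

Let $\Pi$ project on the exact modes with $|\lambda_j-\lambda|\le\Delta<1$. The spectral theorem gives $\|(1-\Pi)\mathbf u\|\le\sigma/\Delta$. Hence

$$\sqrt{\Omega I}=\langle\mathbf f\cdot\mathbf u\rangle\le\|\Pi\mathbf f\|+\|\mathbf f\|\,\sigma/\Delta.$$

The intensity in this window therefore obeys

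$$I_\Delta\ge\frac{\left[\sqrt{\Omega I}-\langle\kappa^2\rangle^{1/2}\sigma/\Delta\right]^2}{\sqrt{\lambda+\Delta}}, \tag{14}$$

whenever the bracket is positive.

With $\Delta=\sqrt\epsilon$, Eq. (6) holds for a narrow group of lines, up to corrections of order $\sqrt\epsilon$ at fixed shape. The error is not uniform in the shape. It need not be small for the sharp folds of a narrow, fully collapsed tube.

### 3.3 Tangential Modes

**Basic Results.** Consider a closed, empty tube in a fluid at pressure $P$, before opposite walls interact. Assume that the local T-mode frequency is linear in the wall stresses and in $\kappa^2$. Assume also that light couples to a vibration pattern that is uniform around the tube. For any cross section, the centroid of the band is then shifted by

$$\delta\bar\omega_T=\omega'P\,\frac{A}{A_0}-\Delta_c\left(\langle\kappa^2\rangle-1\right). \tag{15}$$

Here $A$ is the enclosed area and $A_0=\pi R^2$. The constants $\omega'$ and $\Delta_c$ are the stress-induced pressure coefficient and the curvature down-shift of the circular tube. Any direct effect of the pressure medium on the wall [21] must be added.

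Equation (15) extends the hollow-cylinder description of Thomsen *et al.* [22] to noncircular tubes. It also quantifies the unloading of flattened walls noted by Aguiar *et al.* [9].

**Elasticity Theory.** The first moment of the spectrum is the expectation value of the frequency in the uniform pattern. It therefore involves only perimeter averages.

In ordinary units, the force $\mathbf F$ transmitted along the wall per unit axial length obeys $\mathbf F'=P\mathbf n$. With $\mathbf r$ the position on the cross section,

$$\oint\mathbf F\cdot\mathbf t\,ds=-\oint\mathbf F'\cdot\mathbf r\,ds=-P\oint\mathbf n\cdot\mathbf r\,ds=-2PA.$$

The end caps exert the total axial force $-PA$. Both mean stresses thus equal those of a circular tube at the pressure $PA/A_0$, which proves Eq. (15).

### 3.4 Anomaly at 2 GPa

**Structural Changes.** The free tube provides a reference case in which the shape is known. The equilibrium of an inextensible ring is governed by the classical equation [23, 24]

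$$\kappa''+\tfrac12\kappa^3-\mu\kappa=p,\qquad p=PR^3/D,$$

where $\mu$ is a Lagrange multiplier. The circle becomes unstable at $P_c=3D/R^3$, about 2 GPa for a (10,10) tube.

Insert $\kappa=1+a\cos2s+\alpha a^2\cos4s+\dots$ and $\mu=-\frac52+\mu_2a^2+\dots$. The $\cos4s$, $\cos2s$, and constant terms give, in turn,

$$\alpha=\tfrac1{16},\qquad\mu_2=\tfrac32\alpha+\tfrac38=\tfrac{15}{32},\qquad p=3+\tfrac9{32}a^2+O(a^4).$$

With $x=P/P_c-1$, this means $a^2=32x/3+O(x^2)$. The work done by the pressure is stored as bending energy, so $d\langle\kappa^2\rangle=-p\,dA/A_0$. To first order in $x$, we recover the known post-buckling behavior

$$\langle\kappa^2\rangle=1+\tfrac{16}3x,\qquad A/A_0=1-\tfrac{16}9x. \tag{16}$$

**Raman Signatures.** The potential in Eq. (8) is now $\kappa^2=v_0+v_2\cos2s+v_4\cos4s+\dots$. To the required order,

$$v_0=1+\frac{a^2}2+\frac{a^4}{512},\qquad v_2=2a+\frac{a^3}{16},\qquad v_4=\frac{5a^2}8.$$

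Rayleigh–Schrödinger perturbation theory gives $e\propto1-\frac a2\cos2s+O(a^2)$, so that $w=1-a^2/8+O(a^4)$. Up to terms of order $a^6$, the eigenvalue is

$$\lambda=v_0-\frac{v_2^2}8-\frac{v_4^2}{32}+\frac{3v_2^2v_4}{128}+\frac{7v_2^4}{2048}=1+\frac{147}{2048}a^4.$$

Just above $P_c$, the R band therefore follows

$$\frac{\omega_R}{\omega_0}=1+\frac{49}{12}x^2+O(x^3),\qquad I=1-\frac43x+O(x^2). \tag{17}$$

For the T band, Eqs. (15) and (16) show that the slope of the centroid jumps from $\omega'$ to

$$\left.\frac{d\bar\omega_T}{dP}\right|_{P_c^+}=-\frac79\,\omega'-\frac{16}3\,\frac{\Delta_c}{P_c}. \tag{18}$$

The numerical coefficients depend on neither the diameter nor the elastic constants. Since $a\approx1$ already at $x=0.1$, the expansions apply only close to the onset.

The sign of Eq. (18) is consistent with the softening and the plateaus seen in the T band [25, 26]. A quantitative comparison would require isolated tubes of a single diameter.

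**Theoretical Studies.** Aguiar *et al.* [9] projected the phonons of deformed bundles onto a radial displacement pattern. They found the weight spread over many modes and related this to the absence of the R band in experiments.

Equation (12) shows that such a projection is not a measure of Raman intensity. Along that family of shapes, the overlap of the breathing mode with any purely normal pattern tends to zero, while the intensity stays above 81%. The pattern probed by the light is $\kappa\mathbf n$, which agrees with $\mathbf n$ only for the circle.

Wu *et al.* [7] did calculate intensities, for a collapsed (10,10) bundle, and reported the loss of the original line. The bending correction in Eq. (14) is not controlled for that structure, so the present results do not test their calculation.

**Conclusions.** Within thin-wall elasticity, the eigenmode argument of Ref. [3] does not hold. With the estimate $g\approx0.5$, Eq. (6) leaves any centrosymmetric tube at least 54% of its vibrational intensity. This applies to a discontinuous transition as well, because the bound covers every final shape.

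Ovalization may still trigger the fading of the R band. It must then act through the electronic factor $\gamma$, as proposed in Refs. [1, 6], or by shifting, splitting, and broadening the line until it escapes detection. The rapid up-shift in Eq. (17) would contribute to such broadening in a sample with a spread of critical pressures.

## 4 Concluding Remarks

A thin-walled tube keeps its breathing mode under every deformation of its cross section, and Eq. (6) gives the sharp limit on the intensity that deformation alone can remove. Three matters remain outside this treatment. They are the dependence of $\gamma$ on shape and pressure, contacts stiff enough that $g\ge1$, and atomistic corrections at tight folds.

The results suggest an experiment on empty tubes of a single chirality. The laser should be retuned to the resonance at each pressure, and the intensity should be integrated well above the original R-band position. Equations (17) and (18) predict that the T-band slope changes abruptly at the onset of ovalization, while the integrated R-band intensity at first declines only gradually.
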